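\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dT}{\mathbb{T}}
\newcommand{\dZ}{\mathbb{Z}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ov}{\overline}

\begin{document}
\title[Fej\'er-Riesz for graph algebras and weighted shifts]{The Fej\'er-Riesz theorem for graph algebras and weighted shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

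\begin{abstract}
Let $L(E)$ be the Leavitt path $*$-algebra of an arbitrary directed graph. We prove that each nonnegative element of $L(E)$ is a single hermitian square $y^*y$, with a lower-triangular $y$ obeying optimal degree bounds. Coefficients from any von Neumann algebra are allowed. For the $*$-algebra of an injective weighted shift, all nonnegative elements are hermitian squares if and only if the moduli of the weights are eventually periodic. We also determine the tensor products of algebras of finite graphs in which all nonnegative elements are sums of hermitian squares.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $\cP=\dC[z,z^{-1}]$ be the $*$-algebra of trigonometric polynomials on the unit circle $\dT$. By the Fej\'er-Riesz theorem, each nonnegative element of $\cP$ is the hermitian square of an analytic polynomial of the same degree. Savchuk and Schm\"udgen \cite{ss} found a counterpart for $\cA=\dC\langle s,s^*\mid s^*s=1\rangle$, which is isomorphic to the $*$-algebra $\cX$ generated by the unilateral shift $S$ on $l^2(\dN_0)$: each nonnegative operator in $\cX$ equals $Y^*Y$ with a lower-triangular $Y\in\cX$.

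Both $\cP$ and $\cA$ are algebras of directed graphs. In this paper we extend the two theorems to all graphs. We then decide what remains true when $S$ is replaced by a weighted shift or by several variables.

Let $E$ be a directed graph, finite or not. An edge $e$ has origin $o(e)$ and terminus $t(e)$. A vertex is \emph{regular} if the set of edges starting at it is finite and nonempty. The \emph{Leavitt path algebra} $L(E)$ (see \cite{aas}) is the complex $*$-algebra generated by mutually orthogonal projections $p_v$, one for each vertex, and elements $s_e$, one for each edge, with relations
\begin{gather}
p_{o(e)}s_e=s_e=s_ep_{t(e)},\qquad s_e^*s_e=p_{t(e)},\qquad s_e^*s_f=0\quad(e\ne f),\label{ck1}\\
p_v=\sum\nolimits_{o(e)=v}s_es_e^*\qquad\text{for regular }v.\label{ck2}
\end{gather}
For a path $\mu=e_1\cdots e_k$, where $t(e_i)=o(e_{i+1})$, put $|\mu|=k$ and $s_\mu=s_{e_1}\cdots s_{e_k}$. Vertices are paths of length zero, with $s_v=p_v$. The monomials $s_\mu s_\nu^*$ with $t(\mu)=t(\nu)$ span $L(E)$.

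Let $\partial E$ consist of the infinite paths and of the finite paths whose terminus is not regular. Every finite path can be continued to an element of $\partial E$. There is a $*$-representation $\pi_0$ of $L(E)$ on $l^2(\partial E\times\dZ)$ which acts on the standard basis by
\[
\pi_0(s_\mu)\delta_{(\omega,k)}=
\begin{cases}\delta_{(\mu\omega,\,k+|\mu|)}&\text{if }t(\mu)=o(\omega),\\ 0&\text{otherwise.}\end{cases}
\]

Let $\cM\subseteq\cB(\cH)$ be a von Neumann algebra. An element of the algebraic tensor product $\cM\otimes L(E)$ is \emph{of type $(n,d)$} if it is a finite sum
\begin{equation}\label{type}
x=\sum a_{\mu\nu}\otimes s_\mu s_\nu^*,\qquad t(\mu)=t(\nu),\quad |\mu|,|\nu|\le n,\quad \big||\mu|-|\nu|\big|\le d.
\end{equation}
It is \emph{lower-triangular of type $(n,d)$} if moreover $|\nu|\le|\mu|$ in all terms. We write $\pi(x)$ for $(\mathrm{id}\otimes\pi)(x)$.

\begin{thm}\label{thm1}
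Let $E$ be any directed graph and let $x\in\cM\otimes L(E)$ be of type $(n,d)$. Then these conditions are equivalent:\\
(i) $x=y^*y$ with $y\in\cM\otimes L(E)$.\\
(ii) $\pi(x)\ge0$ for all $*$-representations $\pi$ of $L(E)$.\\
(iii) $\pi_0(x)\ge0$.\\
In this case there is a factor $y$ which is lower-triangular of type $(n,d)$.
\end{thm}

Only (iii)$\to$(i) and the last assertion need a proof. A single loop gives $L(E)=\cP$, and we recover the factorizations of Fej\'er-Riesz and of Rosenblum \cite{ro}. A loop $e$ together with an edge $f$ from its vertex to a sink gives $L(E)=\cA$ with $s=s_e+s_f$. Here $\pi_0(s)$ is a direct sum of copies of $S$ and a bilateral shift, so we recover the theorem of \cite{ss}. Other graphs give the polynomial parts of the Cuntz, Cuntz-Toeplitz and Cuntz-Krieger algebras.

Apart from \cite{ss}, the closest earlier result is Popescu's factorization \cite{po} (see also \cite{aro}) of multi-Toeplitz polynomials. It concerns the Cuntz-Toeplitz algebra and elements without mixed terms $s_\mu s_\nu^*$. Sums of squares were obtained for spherical isometries in \cite{hmp} and for path $*$-algebras without the Cuntz-Krieger relations in \cite{pv}. The recent sharp theorem for free products in \cite{jklm} enlarges the coefficient space, so for scalar coefficients it also yields sums of squares. Theorem \ref{thm1} gives one square in the same algebra, also for $\cM=\dC$.

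Now let $T\delta_n=w_n\delta_{n+1}$ be a bounded injective weighted shift on $l^2(\dN_0)$. Up to unitary equivalence, $w_n>0$ for all $n$, and we assume this. Let $\cX_T$ be the unital $*$-algebra generated by $T$.

\begin{thm}\label{thm2}
These conditions on $T$ are equivalent:\\
(i) Each nonnegative operator in $\cX_T$ equals $Y^*Y$ with $Y\in\cX_T$.\\
(ii) The sequence $(w_n)$ is eventually periodic.\\
If $\inf_n w_n>0$, they are also equivalent to:\\
(iii) Each nonnegative operator in $\cX_T$ is a finite sum of hermitian squares of elements of $\cX_T$.
\end{thm}

Finally we turn to several variables. A \emph{cycle} is a closed path of positive length whose edges have distinct origins. An \emph{exit} is an edge which starts at a vertex of the cycle and does not belong to the cycle. An element of an abstract $*$-algebra is \emph{nonnegative} if it is so in all $*$-representations.

\begin{thm}\label{thm3}
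Let $m\ge2$, let $E_1,\dots,E_m$ be finite graphs, each containing a cycle, and let $\cL=L(E_1)\otimes\dots\otimes L(E_m)$. Then some nonnegative element of $\cL$ is not a hermitian square. All nonnegative elements of $\cL$ are sums of hermitian squares if and only if $m=2$ and no cycle of $E_1$ or $E_2$ has an exit.
\end{thm}

The case without exits reduces to known results on trigonometric polynomials \cite{dkmv}, \cite{sc}. The new part is the failure caused by an exit. It shows that the two-variable theorem for $\cP\otimes\cP$ extends neither to $\cA\otimes\cP$ nor to $\cA\otimes\cA$.

The three theorems are proved in Sections 2, 3 and 4. All $*$-representations act by bounded operators on Hilbert spaces. A sequence or a matrix is called \emph{finite} if it has only finitely many nonzero entries.

\section{Proof of the Factorization Theorem}

The proof rests on two lemmas. The first recognizes polynomials by a displacement equation, a standard device for Toeplitz-like matrices (see \cite{cj} for tensor algebras). The second is a form of Arveson's outer factorization \cite{arv}. We prove it because we need it for noninvertible operators and with a local uniqueness statement.

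Let $F$ be a finite graph and $F^*$ its set of finite paths. Operators $X$ on $\cK=\cH\otimes l^2(F^*)$ are written as matrices $(X_{\alpha\beta})$ over $\cB(\cH)$, with matrix units $\epsilon_{\alpha\beta}$. We suppress the factor $I_\cH$. Define $S_\mu\delta_\alpha=\delta_{\mu\alpha}$ and $R_e\delta_\alpha=\delta_{\alpha e}$, where the result is zero if the concatenation is not a path. Let $\cT$ be the $*$-algebra of finite sums $\sum a_{\mu\nu}\otimes S_\mu S_\nu^*$ with $a_{\mu\nu}\in\cM$ and $t(\mu)=t(\nu)$.

Let $N_v$ be the projection belonging to the paths with terminus $v$. The bounded operators which have entries in $\cM$ and commute with all $N_v$ form a von Neumann algebra $\cN\supseteq\cT$. The $R_e$ have orthogonal ranges and $R_e^*R_e=N_{o(e)}$. Hence
\[
\theta(X)=\sum\nolimits_e R_eXR_e^*
\]
is a $*$-endomorphism of $\cN$.

\begin{lemma}\label{disp}
An operator $X\in\cN$ equals the finite sum $\sum a_{\mu\nu}\otimes S_\mu S_\nu^*$ if and only if $X-\theta(X)=\sum a_{\mu\nu}\otimes\epsilon_{\mu\nu}$.
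\end{lemma}
\begin{proof}
We have $S_\mu S_\nu^*=\sum_\gamma\epsilon_{\mu\gamma,\nu\gamma}$, and therefore $S_\mu S_\nu^*-\theta(S_\mu S_\nu^*)=\epsilon_{\mu\nu}$. The map $\mathrm{id}-\theta$ is injective, because $\theta^k(X)_{\alpha\beta}=0$ for $k>|\alpha|$.
\end{proof}

Let $P_k$ be the projection belonging to the paths of length $k$, and let $Q_k=\sum_{j\ge k}P_j$. We call $Y\in\cN$ \emph{outer} if for all $k$
\[
YQ_k=Q_kYQ_k,\qquad P_kYP_k\ge0,\qquad \Ran Q_kY\subseteq\ov{\Ran YQ_k}.
\]
If $Y$ is outer, so is $\theta(Y)$. Indeed, the conditions pass to the summands $YN_v$, and $\theta(Y)$ is the direct sum of the zero operator on $P_0\cK$ and of copies of these summands with all lengths raised by one.

\begin{lemma}\label{outer}
(a) Let $X\in\cN$ be nonnegative with $P_kXP_j=0$ for $|k-j|>d$. Then $X=Y^*Y$ for an outer $Y\in\cN$ such that $P_kYP_j=0$ unless $0\le k-j\le d$.\\
(b) If $Y,Z$ are outer and $Q_mY^*Y=Q_mZ^*Z$, then $Q_mY=Q_mZ$.
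\end{lemma}
\begin{proof}
(a) Let $\Pi_k\in\cN$ be the projection onto $\ov{\Ran X^{1/2}Q_k}$ and put $D_k=\Pi_k-\Pi_{k+1}$. For $k>j+d$ we have $Q_kXP_j=0$, that is, $\Pi_kX^{1/2}P_j=0$. Hence $\sum_kD_kX^{1/2}=X^{1/2}$ strongly. Since $D_kX^{1/2}Q_{k+1}=0$, the range of $D_kX^{1/2}P_k$ is dense in $D_k\cK$. So the partial isometry $U_k$ in the polar decomposition of $D_kX^{1/2}P_k$ satisfies $U_kU_k^*=D_k$ and $U_k^*U_k\le P_k$.

Put $U=\sum_kU_k$ and $Y=U^*X^{1/2}\in\cN$. Then $Y^*Y=X$. The block $P_kYP_j=U_k^*D_kX^{1/2}P_j$ vanishes for $j>k$ and for $k>j+d$, and it is nonnegative for $j=k$. Finally, the range of $Q_kY=U^*\Pi_kX^{1/2}$ lies in the closure of $\Ran U^*X^{1/2}Q_k=\Ran YQ_k$.

(b) Since $Y$ is outer, $Q_kY\varphi$ is the orthogonal projection of $Y\varphi$ onto $\ov{\Ran YQ_k}$. Thus
\[
\|Q_kY\varphi\|^2=\sup_{\psi\in Q_k\cK}\big(2\,\mathrm{Re}\langle Y^*Y\varphi,\psi\rangle-\langle Y^*Y\psi,\psi\rangle\big)
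\]
depends only on $Q_kY^*Y$. Let $k\ge m$. Taking differences we get $Y^*P_kY=Z^*P_kZ$. Compression by $P_k$ shows that the nonnegative operators $P_kYP_k$ and $P_kZP_k$ have the same square, so they are one operator $C$. Multiplication by $P_k$ from the left gives $CP_k(Y-Z)=0$. By the third condition for outer operators, $P_kY$ and $P_kZ$ map into $\ov{\Ran C}=(\Ker C)^\perp$. Hence $P_kY=P_kZ$.
\end{proof}

We can now prove Theorem \ref{thm1}. Let $x$ be as in (\ref{type}) with $\pi_0(x)\ge0$. Choose a finite subgraph $F$ of $E$ containing all paths in (\ref{type}). By Lemma \ref{disp} the coefficients of an element of $\cT$ are unique. So there is a linear map $\rho:\cT\to\cM\otimes L(E)$ with $\rho(a\otimes S_\mu S_\nu^*)=a\otimes s_\mu s_\nu^*$. It is a $*$-homomorphism, since on both sides products of monomials are computed from (\ref{ck1}). The operator $X_0=\sum a_{\mu\nu}\otimes S_\mu S_\nu^*$ satisfies $\rho(X_0)=x$, but need not be nonnegative. We first correct it.

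Call a vertex $v$ of $F$ \emph{full} if it is regular in $E$ and all edges of $E$ starting at $v$ belong to $F$. For $t(\alpha)=t(\beta)$ we have $\epsilon_{\alpha\beta}=S_\alpha S_\beta^*-\sum_eS_{\alpha e}S_{\beta e}^*$, the sum being over the edges of $F$ starting at $t(\alpha)$. So (\ref{ck2}) yields
\begin{equation}\label{kernel}
\rho(a\otimes\epsilon_{\alpha\beta})=0\qquad\text{if }t(\alpha)=t(\beta)\text{ is full.}
\end{equation}
For each vertex $v$ of $F$ choose $\omega_v\in\partial E$ with origin $v$. If $v$ is not full, choose it so that it does not begin with an edge of $F$; for nonregular $v$ we may take $\omega_v=v$. Define an isometry $J$ by $J\delta_\alpha=\delta_{(\alpha\omega_{t(\alpha)},|\alpha|)}$ and put
\[
X=\sum\nolimits_vN_vJ^*\pi_0(x)JN_v\in\cN.
\]
Then $X\ge0$. Let $t(\alpha)=t(\beta)=v$. The $(\alpha,\beta)$ entry of $J^*\pi_0(s_\mu s_\nu^*)J$ is $1$ if
\[
|\alpha|-|\mu|=|\beta|-|\nu|=:l,\qquad \alpha\omega_v=\mu\eta,\quad\beta\omega_v=\nu\eta\quad\text{for some }\eta\in\partial E,
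\]
and $0$ otherwise. In particular, $P_kXP_j=0$ for $|k-j|>d$. The solutions with $l\ge0$ are the pairs $(\alpha,\beta)=(\mu\gamma,\nu\gamma)$, and they make up the matrix of $S_\mu S_\nu^*$. For a solution with $l<0$ we have $|\alpha|,|\beta|<n$, and $\omega_v$ begins with an edge of $\mu$, so $v$ is full.

Hence $X-X_0$ is a finite matrix, supported on paths of length less than $n$ with full terminus. By (\ref{kernel}) and Lemma \ref{disp},
\[
X\in\cT,\qquad\rho(X)=x,\qquad Q_{n+1}X=Q_{n+1}\theta(X).
\]
Write $X=Y^*Y$ as in Lemma \ref{outer}(a). Then $\theta(X)=\theta(Y)^*\theta(Y)$ with $\theta(Y)$ outer, so Lemma \ref{outer}(b) gives $Q_{n+1}(Y-\theta(Y))=0$. Thus the entries $b_{\mu\nu}$ of $Y-\theta(Y)$ vanish unless $|\mu|\le n$ and $0\le|\mu|-|\nu|\le d$. By Lemma \ref{disp}, $Y=\sum b_{\mu\nu}\otimes S_\mu S_\nu^*\in\cT$. So $y=\rho(Y)$ is lower-triangular of type $(n,d)$ and $y^*y=\rho(X)=x$. This proves Theorem \ref{thm1}.

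\section{Proof of the Theorem on Weighted Shifts}

We use three lemmas. The first describes factors of Jacobi matrices. The other two show that the weights take only finitely many values. Put $v_n=w_n^2$ and $V=T^*T=\mathrm{diag}(v_n)$.

Every $Y\in\cX_T$ is a band matrix: for some $b$ we have $Y_{ij}=0$ whenever $|i-j|>b$. Band matrices act on arbitrary sequences and preserve the space $\cD$ of finite sequences. The identity $\langle Y\varphi,\psi\rangle=\langle\varphi,Y^*\psi\rangle$ holds as soon as one of $\varphi,\psi$ is finite.

Let $X$ be a real symmetric tridiagonal matrix with $X_{n,n+1}=-a_n\ne0$. Let $K$ be the two-dimensional space of sequences $\psi$ with $(X\psi)_n=0$ for all $n\ge1$. For $\psi\in K$ and $n\ge1$ we have
\[
a_n\hat\psi_{n+1}=M_n\hat\psi_n,\qquad
\hat\psi_n:=\begin{pmatrix}\psi_n\\a_{n-1}\psi_{n-1}\end{pmatrix},\quad
M_n:=\begin{pmatrix}X_{nn}&-1\\a_n^2&0\end{pmatrix},
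\]
and each $\hat\psi_n$ determines $\psi$. Put $M_{n,m}=M_{m-1}\cdots M_n$ and $M_{n,n}=I$. For a band matrix $Y$ as above define the row vectors
\begin{equation}\label{ell}
\ell_n=\sum_{j=n}^{n+2b}Y_{n+b,j}\,a_j\cdots a_{n+2b-1}\,(1,0)M_{n,j},\qquad n\ge1.
\end{equation}
Then $\ell_n\hat\psi_n=a_n\cdots a_{n+2b-1}(Y\psi)_{n+b}$ for all $\psi\in K$.

\begin{lemma}\label{jacobi}
Suppose that $X=\sum_{i=1}^rY_i^*Y_i$ with band matrices $Y_i$. Let $K_0$ be the space of those $\psi\in K$ for which all $Y_i\psi$ are finite. Then $K_0\ne K$. If $r=1$, then also $K_0\ne\{0\}$.
\end{lemma}
\begin{proof}
For $\varphi,\psi\in K_0$ we have $\langle X\varphi,\psi\rangle=\sum_i\langle Y_i\varphi,Y_i\psi\rangle=\langle\varphi,X\psi\rangle$. This says $\varphi_1\ov{\psi_0}=\varphi_0\ov{\psi_1}$, which does not hold on all of $K$.

Let $X=Y^*Y$ and assume $K_0=\{0\}$. If $Y\chi$ is finite, then so is $X\chi$. Then $\chi$ agrees from some index on with an element of $K$, which must lie in $K_0$. So $\chi$ is finite.

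Put $\cD_0=\cD\cap\Ker Y^*$. Since $X$ is injective on $\cD$, so is $Y$. Hence $Y$ maps the span of $\delta_0,\dots,\delta_m$ onto a subspace of codimension $b$ in the span of $\delta_0,\dots,\delta_{m+b}$. This subspace is orthogonal to $\cD_0$ for every $m$, so $\dim\cD_0\le b$. The row-finite linear system $Y\chi=\eta$ is solvable whenever $\eta$ satisfies all finite linear relations between the rows, that is, whenever $\eta\perp\cD_0$. With the preceding paragraph this gives $\cD=\cD_0+Y\cD$.

Choose $0\ne\psi\in K$ with $(X\psi)_0=0$, so that $X\psi=0$. Then $Y\psi$ is orthogonal to $\cD_0$ and to $Y\cD$. Hence $Y\psi=0$ and $\psi\in K_0$, a contradiction.
\end{proof}

\begin{lemma}\label{fin1}
If (i) of Theorem \ref{thm2} holds, then $\{v_n:n\in\dN_0\}$ is finite.
\end{lemma}
\begin{proof}
Let $\Bbbk\subset\dR$ be the countable field generated by the weights. Choose real numbers $u,\lambda$, algebraically independent over $\Bbbk$, with $\lambda$ so large that
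\[
X=\lambda I-T(u-V)-(u-V)T^*\ge0.
\]
Here $X_{nn}=\lambda$ and $a_n=w_n(u-v_n)\ne0$. Write $X=Y^*Y$ with $Y\in\cX_T$. The entries of $Y$ lie in the $\Bbbk$-span of the coefficients of a polynomial expressing $Y$ by $T,T^*$. So by (\ref{ell}) the entries of all $\ell_n$ lie in one finite-dimensional $\Bbbk$-subspace $W$ of $\dC$. By Lemma \ref{jacobi} there are $0\ne\varphi\in K$ and infinitely many $n$ such that $\ell_n\ne0$ and $\ell_n\hat\varphi_n=0$. Call these $n$ \emph{good}.

\emph{Step 1. There is $D\in\dN$ such that for all good $n<m$}
\begin{equation}\label{trace}
\tr(GM_{n,m})=0
\end{equation}
\emph{for some nonzero $2\times2$ matrix $G$ over $\Bbbk[\lambda,u]$ of degree at most $D$.}

Indeed, $\hat\varphi_n$ is a nonzero multiple of the column $g_n=(-\ell_{n,2},\ell_{n,1})^t$. So $\ell_mM_{n,m}g_n=0$, and the nonzero matrix $g_n\ell_m$ satisfies (\ref{trace}). Its entries lie in the $\Bbbk$-span $W'$ of $W\cdot W$, which is finite-dimensional. Choose a basis of the $\Bbbk(\lambda,u)$-span of $W'$. After rescaling it, all elements of $W'$ have coordinates in $\Bbbk[\lambda,u]$ of degree at most some $D$. Take for $G$ a nonzero coordinate of $g_n\ell_m$.

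From now on we regard (\ref{trace}) as a polynomial identity in $\lambda,u$.

\emph{Step 2. Let $n<m$ be good. Suppose that a value $\xi$ occurs among $v_n,\dots,v_{m-1}$, first at the index $i$ and last at the index $j$. If $i-n+1$ and $m-1-j$ both exceed $D$, then they differ by at most $D$.}

Divide $G$ by the largest possible power of $u-\xi$ and then set $u=\xi$. We get (\ref{trace}) over $\Bbbk[\lambda]$, still with $G\ne0$. Now $M_i=M_j=(1,0)^t(\lambda,-1)$. Therefore $M_{n,m}=c\,\mathbf p\,\mathbf q$, where $c\in\Bbbk[\lambda]$ and
\[
\mathbf p=M_{j+1,m}(1,0)^t,\qquad\mathbf q=(\lambda,-1)M_{n,i}.
\]
Each $M_l$ has leading term $\mathrm{diag}(\lambda,0)$. Hence $c\ne0$, $\deg\mathbf p=m-1-j$ and $\deg\mathbf q=i-n+1$. So (\ref{trace}) becomes $\mathbf qG\mathbf p=0$.

The determinants of $M_{j+1,m}$ and $M_{n,i}$ are nonzero constants, so the two entries of $\mathbf p$ are coprime, and so are those of $\mathbf q$. Thus a nonzero polynomial row annihilating $\mathbf p$ has degree at least $\deg\mathbf p$, and likewise for columns annihilated by $\mathbf q$. Both degrees exceed $D$, so $G\mathbf p\ne0$ and $\mathbf qG\ne0$. The same observation now gives $\deg\mathbf p\le\deg\mathbf qG\le\deg\mathbf q+D$ and $\deg\mathbf q\le\deg G\mathbf p\le\deg\mathbf p+D$.

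\emph{Step 3.} Fix good indices $n,n'$ with $n'-n>2D$. If there were infinitely many values, we could choose a good $m$ such that $v_0,\dots,v_{m-1}$ take more than $n'+2D+1$ values. One of them occurs neither among the first $n'+D$ nor among the last $D+1$ of these terms. Step 2 applies to it for both pairs $n<m$ and $n'<m$, with the same $i$ and $j$. Then $i-n+1$ and $i-n'+1$ are both within $D$ of $m-1-j$, which is impossible.
\end{proof}

Recall that a \emph{Nash function} on an open box in $\dR^k$ is a real analytic function which satisfies a nontrivial polynomial equation. Partial derivatives of Nash functions and their restrictions to coordinate hyperplanes are again Nash \cite[Sections 2.9 and 8.1]{bcr}.

\begin{lemma}\label{fin2}
If $\inf_nw_n>0$ and (iii) of Theorem \ref{thm2} holds, then $\{v_n:n\in\dN_0\}$ is finite.
\end{lemma}
\begin{proof}
Let $u,u'$ range over a bounded open interval containing all $v_n$, and let $t,\varepsilon$ range over a small open interval around $0$. For $\tau=(t,u,u',\varepsilon)$ put
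\[
R=T^*-t(u-V)(u'-V),\qquad H(\tau)=R^*R+\varepsilon V.
\]
Zero is a simple isolated eigenvalue of $TT^*$. By analytic perturbation theory, $\lambda(\tau)=\min\mathrm{spec}\,H(\tau)$ is a simple isolated eigenvalue and is real analytic in $\tau$. The kernel of $R$ is spanned by the $l^2$-sequence
\[
\varphi_n=t^n\prod\nolimits_{i<n}(u-v_i)(u'-v_i)w_i^{-1}.
\]
Consequently
\begin{equation}\label{deriv}
g(t,u,u'):=\frac{\partial\lambda}{\partial\varepsilon}\Big|_{\varepsilon=0}=\frac{\sum_nv_n\varphi_n^2}{\sum_n\varphi_n^2}.
\end{equation}

Let $\Sigma_N$ be the set of those $(\tau,c)$ for which $H(\tau)-cI$ is a sum of $N$ hermitian squares of polynomials of degree at most $N$ in $T,T^*$. It is semialgebraic by the Tarski-Seidenberg theorem, so a nonzero polynomial $f_N$ vanishes on its boundary. By (iii), each point $(\tau,\lambda(\tau))$ lies in some $\Sigma_N$. It is a boundary point, because $c$ cannot be increased. By Baire's theorem and analyticity, one of the functions $f_N(\tau,\lambda(\tau))$ vanishes identically. So $\lambda$, and hence $g$, is Nash. Choose a nonzero polynomial $f$, not divisible by any $u-v_j$, with $f(t,u,u',g)=0$.

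Let $j$ be an index with $v_j\notin\{v_0,\dots,v_{j-1}\}$ and set $u=v_j$. Then $\varphi_n=0$ for $n>j$, so (\ref{deriv}) is a rational function $A/B$ with coprime $A,B\in\dR[t,u']$. It is a root of the nonzero polynomial $f(t,v_j,u',\cdot)$. Hence $B$ divides the leading coefficient of that polynomial, and $\deg B\le\deg f$.

For $u'\notin\{v_0,\dots,v_{j-1}\}$ this rational function tends to $v_j$ as $t\to\infty$. Therefore $\deg_t(A-v_jB)<\deg_tB$. It follows that the limit is $v_j$ for every $u'$ at which the leading $t$-coefficient of $B$ does not vanish. But for $u'=v_i$ with $i<j$, formula (\ref{deriv}) gives the limit $v_i\ne v_j$. So $v_0,\dots,v_{j-1}$ take at most $\deg f$ values. This bound is independent of $j$.
\end{proof}

We now prove Theorem \ref{thm2}. Assume (i), or assume (iii) and $\inf_nw_n>0$. By Lemmas \ref{fin1} and \ref{fin2}, $V$ has finite spectrum. Thus $\cX_T$ contains all functions of $V$, the shift $S=TV^{-1/2}$ and all finite matrices. Each element of $\cX_T$ has only finitely many distinct entries.

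Label the distinct values of $(v_n)$ by distinct integers $\ge3$, and let $b_n$ be the label of $v_n$. By the contraction principle there are numbers $r_n\in(0,\frac12]$ with $r_n=(b_n-r_{n+1})^{-1}$ for all $n\ge0$. Put
\[
X=\mathrm{diag}(b_n)-S-S^*-r_0^{-1}(I-SS^*)\in\cX_T.
\]
Comparing coefficients we find
\[
\langle X\psi,\psi\rangle=\sum\nolimits_{n\ge1}r_n^{-1}|\psi_n-r_n\psi_{n-1}|^2.
\]
So $X\ge0$, and $X$ annihilates the $l^2$-sequence $\varphi_n=r_1\cdots r_n$. By assumption $X=\sum_iY_i^*Y_i$ with $Y_i\in\cX_T$, and then $Y_i\varphi=0$ for all $i$.

By Lemma \ref{jacobi}, for one of the $Y_i$ infinitely many of the rows (\ref{ell}) are nonzero. These rows range over a finite set, so $\ell_n=\ell_m\ne0$ for some $n<m$. This row annihilates both $(\varphi_n,\varphi_{n-1})^t$ and $(\varphi_m,\varphi_{m-1})^t$. Hence $r_n=r_m$. Since $b_k=\lceil r_k^{-1}\rceil$ and $r_{k+1}=b_k-r_k^{-1}$, we obtain $b_{n+k}=b_{m+k}$ for all $k\ge0$. This is (ii).

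Conversely, let $p$ be the least eventual period of $(w_n)$. Again $\cX_T$ contains $S$ and the finite matrices. For large $n$, the tuple $(v_n,\dots,v_{n+p-1})$ and the residue of $n$ modulo $p$ determine each other. So the projections onto the residue classes are, up to finite matrices, polynomials in the operators $S^{*j}VS^j$. Therefore $\cX_T$ is generated by $S$ and these projections. Identifying $\delta_{pk+i}$ with $\delta_i\otimes\delta_k\in\dC^p\otimes l^2(\dN_0)$, we get $\cX_T=M_p(\dC)\otimes\cX$. Now (i) follows from Theorem \ref{thm1}, or already from the operator version in \cite[Section 3]{ss}. As (i) implies (iii), the proof is complete.

\section{Proof of the Theorem on Tensor Products}

We construct a counterexample in $\cX\otimes\cP$ and then transfer it to other graphs. By \cite[Lemma 1]{ss}, $\cX$ consists of the sums of a banded Toeplitz matrix and a finite matrix. Let $\sigma:\cX\to\cP$ be the symbol homomorphism, $\sigma(S)=z$.

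\begin{lemma}\label{example}
Let $h=2+z+z^{-1}$ and
\begin{equation}\label{cex}
X=R^*R+(2-h)(I-SS^*),\qquad R=(S^*-h)(S^*-2h).
\end{equation}
Then $X$ is not a sum of hermitian squares in $\cX\otimes\cP$. However, (\ref{cex}) is nonnegative for every isometry $S$ and every operator $0\le h\le4$ commuting with it.
\end{lemma}
\begin{proof}
By the spectral theorem it is enough to check nonnegativity for numbers $h\in[0,4]$. For $h\le2$ both summands are nonnegative. For $h\ge2$ we have $\|R\chi\|\ge(h-1)(2h-1)\|\chi\|\ge3\|\chi\|$, so $X\ge7I$.

Suppose that $X=\sum_iY_i^*Y_i$ with $Y_i\in\cX\otimes\cP$. For $z\in\dT$ consider the sequences $\varphi=(h^n)_{n\ge0}$ and $\psi=((2h)^n)_{n\ge0}$. Both are annihilated by $R$. The rows of $Y_i$ are Toeplitz from some index on. Hence there are $N\in\dN$ and $f_i,g_i\in\cP$ such that
\[
(Y_i(z)\varphi)_{N+n}=f_i(z)h^n,\qquad(Y_i(z)\psi)_{N+n}=g_i(z)(2h)^n\qquad(n\ge0).
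\]
On an arc where $0<h<\frac12$, the sequence $\varphi-\psi$ lies in $l^2$ and has zeroth entry $0$. So it is annihilated by $X(z)$ and hence by each $Y_i(z)$. Taking $n=0,1$ we get $f_i=g_i$ and $f_i=2g_i$ on this arc. Thus the Laurent polynomials $f_i$ are zero, and $Y_i(z)\varphi$ is finite for \emph{every} $z\in\dT$. At $z=1$ we have $h=4$ and $X(1)\varphi=-2\delta_0$. This leads to the contradiction
\[
-2=\langle X(1)\varphi,\varphi\rangle=\sum\nolimits_i\|Y_i(1)\varphi\|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{compress}
Let $c$ be a cycle of $E$ with origin $v$, and put $s_c^0=p_v$. There is a linear map $\Phi:L(E)\to\cX$ with these properties:\\
(a) For $y_1,\dots,y_r\in L(E)$ there are finitely many $Y_{ki}\in\cX$ with $\Phi(y_i^*y_j)=\sum_kY_{ki}^*Y_{kj}$ for all $i,j$.\\
(b) $\sigma\Phi(s_c^is_c^{*j})=z^{i-j}$ for $i,j\ge0$. If $c$ has an exit, then $\Phi(s_c^is_c^{*j})=S^iS^{*j}$.
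\end{lemma}
\begin{proof}
Choose $\omega\in\partial E$ with origin $v$. If $c$ has an exit, choose it so that it does not begin with $c$. For paths $\gamma$ with terminus $v$, the vectors $\xi_\gamma=\delta_{(\gamma\omega,|\gamma|)}$ are distinct basis vectors. Put $J\delta_n=\xi_{c^n}$ and $\Phi(y)=J^*\pi_0(y)J$.

The vectors $\xi_\gamma$ fall into disjoint rays $(\xi_{\gamma c^n})_{n\ge0}$, one for each $\gamma$ not ending with $c$. For a monomial $y=s_\mu s_\nu^*$, each $\pi_0(y)J\delta_n$ is a basis vector or zero. Fix $k\ge|\nu|$. Then $ys_c^k$ is zero or equals $s_{\gamma c^l}$ for such a $\gamma$ and some $l\ge0$. Accordingly, $\pi_0(y)J\delta_{k+n}$ is zero for all $n\ge0$, or equals $\xi_{\gamma c^{l+n}}$ for all $n\ge0$.

Hence the ranges of the operators $\pi_0(y_i)J$ lie in the closed span of finitely many rays and finitely many further basis vectors. Identify each of these rays with the basis of a copy of $l^2(\dN_0)$, and each further vector with $\delta_0$ in a new copy. Then $\pi_0(y_i)J$ becomes a finite column $(Y_{ki})_k$ over $\cX$. This proves (a). Since $\Phi(y)=\Phi(p_v^*y)$, it also shows that $\Phi$ maps into $\cX$.

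Finally, $\Phi(s_c^is_c^{*j})\delta_n=\delta_{n+i-j}$ for $n\ge j$. If $c$ has an exit, the left side vanishes for $n<j$ by the choice of $\omega$. This gives (b).
\end{proof}

To prove Theorem \ref{thm3}, choose a cycle $c_i$ in each $E_i$, with origin $v_i$ and associated map $\Phi_i$.

Suppose first that some cycle has an exit; we may assume that it is $c_1$. Consider the corner of $\cL$ with unit $p_{v_1}\otimes\dots\otimes p_{v_m}$. In it, $s_{c_1}$ is an isometry which commutes with $h=2+s_{c_2}+s_{c_2}^*$. Let $x$ be the element (\ref{cex}) formed from this pair. It is nonnegative by Lemma \ref{example}. Apply $\Phi_1$ to the first tensor factor, $\sigma\Phi_2$ to the second, and $\sigma\Phi_i$ followed by evaluation at $1$ to the others. By Lemma \ref{compress}(a), the resulting map $\cL\to\cX\otimes\cP$ preserves sums of hermitian squares. By Lemma \ref{compress}(b), it sends $x$ to $X$. So $x$ is not a sum of hermitian squares.

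Now suppose that no cycle has an exit. Then each $L(E_i)$ is a direct sum of matrix algebras over $\dC$, one for each sink, and of matrix algebras over $\cP$, one for each cycle up to rotation \cite[Sections 2.7 and 4.2]{aas}. The matrix units are monomials $s_\mu s_\nu^*$ and $z$ corresponds to the cycle, so the isomorphism preserves the involution. Thus $\cL$ is a finite direct sum of algebras $M_N(\cP^{\otimes j})$ with $j\le m$, and $j=m$ occurs.

By \cite[Theorem 1.1]{dkmv}, a matrix trigonometric polynomial in two variables which is nonnegative on $\dT^2$ equals $B^*B$ for a rectangular polynomial matrix $B$. This gives the sums of squares for $m=2$. For $m\ge3$ there is a nonnegative $f\in\cP^{\otimes m}$ which is not a sum of hermitian squares \cite{sc}, and then neither is $fI_N$.

It remains to exclude single squares in $M_N(\cP\otimes\cP)$. Let $f=5+z+z^{-1}+w+w^{-1}>0$. The polynomial $zf$ is monic quadratic in $z$ with constant term $1$. It has no root in $\dC[w,w^{-1}]$, since $5+w+w^{-1}$ is not a sum of two units. Hence $f$ is irreducible in $\cP\otimes\cP$, and so it is not of the form $q^*q$. Taking determinants, we see that $\mathrm{diag}(f,1,\dots,1)$ is not a hermitian square. This proves Theorem \ref{thm3}.

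\section{Concluding Remarks}

1. The bounds in Theorem \ref{thm1} are optimal for every single $x$. Indeed, let $y$ be lower-triangular of type $(n,d)$. Up to adjoints, the nonzero monomials in $y^*y$ have the form $(s_\mu s_\nu^*)^*s_{\mu\gamma}s_\beta^*=s_{\nu\gamma}s_\beta^*$. Here $|\nu\gamma|\le|\mu\gamma|\le n$, and $|\nu\gamma|-|\beta|$ is a difference of two numbers in $[0,d]$. So $y^*y$ is of type $(n,d)$.

2. For $-1<q<1$, the Fock representation of the relation $a^*a-qaa^*=1$ is the weighted shift with $w_n^2=1+q+\dots+q^n$. The case $q=0$ is that of \cite{ss}. By Theorem \ref{thm2}, for every other such $q$ there is a nonnegative polynomial in $a,a^*$ which is not even a sum of hermitian squares. The same holds for the Bergman shift and the Dirichlet shift. Related examples for unbounded $q$-normal operators are given in \cite{css}.

3. The equivalence of (i) and (ii) in Theorem \ref{thm2} holds for all weights. We have not decided whether (iii) implies (ii) when $\inf_nw_n=0$. The proof of Lemma \ref{fin2} needs $0$ to be isolated in the spectrum of $TT^*$.

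\end{document}
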